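\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Tilting and Serre duality for posets of cluster tilting objects]
{Tilting and Serre duality for posets of cluster tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\Hb}{\Hom^{\bullet}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
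\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For every acyclic quiver, we describe the derived category of its poset
of cluster tilting objects in terms of the $2$-cluster category. It is
generated by exceptional objects indexed by the $2$-clusters, its Serre
functor acts on them as the suspension, and the morphisms between them
are governed by the vanishing of $\Ext^1$.

It follows that every tilting module induces a fully faithful functor
between derived categories of posets of torsion classes, which is an
equivalence exactly when the tilted algebra is hereditary. An APR tilt
of an arbitrary algebra also induces a fully faithful functor. In
particular, the derived category of a Cambrian lattice of simply laced
type contains that of the lattice of torsion classes of every algebra
in the corresponding derived equivalence class.
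\end{abstract}

\maketitle

\section{Introduction}

This note studies how a derived equivalence between algebras acts on
the derived categories of their posets of torsion classes. Its starting
point is the theorem of Ladkani~\cite{La2} that derived equivalent path
algebras have derived equivalent posets of cluster tilting objects.

We work over an algebraically closed field $k$. For a finite
dimensional algebra $\Lambda$, let $\cT_\Lambda$ be the set of
functorially finite torsion classes in $\md\Lambda$, ordered by reverse
inclusion. Let $Q$ be an acyclic quiver with $n$ vertices and put
$H=kQ$. Then $\cT_Q=\cT_H$ is the poset of cluster tilting objects of
the cluster category of $Q$. It is a Cambrian lattice when $Q$ is
Dynkin~\cite{IT}, and is infinite otherwise.

For a poset $L$, let $\Mod L$ be the category of contravariant functors
from $L$ to vector spaces. A convex subset $Z$ defines a module $k_Z$,
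equal to $k$ on $Z$ and to zero elsewhere, with identity maps inside
$Z$. The modules $P_x=k_{\{y\le x\}}$ are projective and the modules
$I_x=k_{\{y\ge x\}}$ are injective. We denote by $\per L$ the
triangulated subcategory of $\cD(\Mod L)$ generated by the $P_x$. For
finite $L$ it is the bounded derived category of the incidence algebra.
We put $\Hb(E,F)=\bigoplus_i\Hom(E,F[i])$, and write $E\approx F$ if $E$
is isomorphic to a shift of $F$.

Let $\cC$ be the \emph{$2$-cluster category} of $Q$, the orbit category
of $\cD^b(\md H)$ by $\tau^{-1}[2]$. It is triangulated and
$3$-Calabi--Yau~\cite{Ke}, so that
\begin{equation}\label{e:CY}
\Ext^1(X,Y)\simeq D\Ext^2(Y,X)\qquad (X,Y\in\cC).
\end{equation}
An object $X$ is \emph{rigid} if $\Ext^1(X,X)=0$, and a
\emph{$2$-cluster} is a basic rigid object with $n$ indecomposable
summands. The elements of $\cT_Q$ can be viewed as the $2$-clusters $U$
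with $\Ext^1(H,U)=0$, and then $U\le V$ if and only if $\Ext^1(U,V)=0$.
For any rigid $Y$, set
\[
Z(Y)=\{U\in\cT_Q : \Ext^1(U,Y)=0\}.
\]
We will see that this is a non-empty interval. Put $N_Y=k_{Z(Y)}$, so
that $N_U=P_U$ for $U\in\cT_Q$. The main result is as follows.

\begin{theorem}\label{t:main}
Let $Q$ be any acyclic quiver. The modules $N_V$, where $V$ runs over
the $2$-clusters, belong to $\per\cT_Q$ and generate it. Moreover:
\begin{enumerate}
\item[(a)] $\per\cT_Q$ has a Serre functor $\nu$, and
$\nu N_V\approx N_{V[1]}$.
\item[(b)] For all $2$-clusters $U,V$,
\[
\dim\Hb(N_U,N_V)=\begin{cases}1&\text{if }\Ext^1(U,V)=0,\\
0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

The right hand sides in (a) and (b) depend only on $\cC$, and not on the
orientation of $Q$. This allows us to replace reflections by arbitrary
tilting modules.

\begin{theorem}\label{t:tilt}
Let $A$ be a basic tilting $kQ$-module and let $\Lambda=\End(A)$. There
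is a fully faithful triangle functor $\per\cT_\Lambda\to\per\cT_Q$. It
is an equivalence if and only if $\Lambda$ is hereditary.
\end{theorem}

Here is an outline of the proofs. The $2$-clusters sharing $n-1$
summands come in triples, and in Section~\ref{s:int} we show that each
triple gives a short exact sequence of interval modules. In
Section~\ref{s:serre} we prove that all $2$-clusters are obtained from
$\cT_Q$ by repeatedly completing triples, and that this can be done
while keeping a prescribed summand fixed. Theorem~\ref{t:main} follows
from these two facts. In Section~\ref{s:tilt} we find a copy of
$\cT_\Lambda$ among the modules $N_V$ and deduce Theorem~\ref{t:tilt}.

\medskip

For Dynkin quivers, part (a) is due to Kleinau~\cite{Kl}, who extended
the work of Rognerud~\cite{Ro} on Tamari lattices. The use of intervals
indexed by $2$-clusters, and the idea of computing the Serre functor
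along their short exact sequences, are taken from~\cite{Kl}. There are
two differences. First, the induction in~\cite{Kl} cuts an interval into
single points, which is impossible for infinite intervals. We use
instead an induction on the number of summands, together with the
connectedness of the exchange graph. Second, our induction keeps track
of a summand, and this is what yields (b). To our knowledge, (b) is new
already in the Dynkin case.

Goguet~\cite{Go} extended Ladkani's theorem to APR tilts at a simple
projective of injective dimension one. He also observed that it fails
for other APR tilts, since the number of torsion classes can change. In
Section~\ref{s:apr} we show what remains true in general.

\begin{theorem}\label{t:apr}
Let $\Lambda$ be any finite dimensional algebra and let $\Gamma$ be an
APR tilt of $\Lambda$. Then $\cT_\Lambda$ is related by a flip-flop to a
full subposet of $\cT_\Gamma$. Hence there is a fully faithful triangle
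functor $\per\cT_\Lambda\to\per\cT_\Gamma$.
\end{theorem}

This parallels the behaviour of derived categories under flips and
flops~\cite{BO}. Combining the two constructions, we can treat whole
derived equivalence classes.

\begin{theorem}\label{t:class}
Let $Q$ be a Dynkin or Euclidean quiver, and let $\Lambda$ be any
algebra derived equivalent to $kQ$. Then there is a fully faithful
triangle functor $\per\cT_\Lambda\to\per\cT_Q$. If $Q$ is Dynkin, then
$|\cT_\Lambda|\le|\cT_Q|$, with equality if and only if $\Lambda$ is
hereditary.
\end{theorem}

Two questions are not settled here. We do not know whether the embedding
of Theorem~\ref{t:class} exists for every algebra derived equivalent to
a wild quiver. Nor do we prove Chapoton's conjecture~\cite{Ch} relating
Cambrian lattices to the lattices of order ideals of root posets.

\section{Intervals attached to rigid objects}\label{s:int}

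We use the following facts on $\cC$, see~\cite{Wr,ZZ}. Its
indecomposables are represented by the objects $M$, $M[1]$ and $P[2]$,
with $M$ an indecomposable $H$-module and $P$ an indecomposable
projective. If $A$ is a $2$-cluster, then $Y\in\add A$ if and only if
$\Ext^1(A,Y)=\Ext^2(A,Y)=0$. A basic rigid object with $n-1$ summands is
a summand of exactly three $2$-clusters, which we call a \emph{triple}.

For a $2$-cluster $A$, put
\[
\cW_A=\{Y\in\cC : \Ext^1(A,Y)=0\}.
\]
This subcategory is closed under extensions and summands. Taking a right
$\add A$-approximation of $Y$, one sees that $Y\in\cW_A$ if and only if
there is a triangle
\begin{equation}\label{e:pres}
A_1\to A_0\to Y\to A_1[1],\qquad A_0,A_1\in\add A.
\end{equation}
Let $\sigma_Y$ be the complex $\Hom(A,A_1)\to\Hom(A,A_0)$. Then
$Y\mapsto\sigma_Y$ is an additive bijection from the isomorphism classes
in $\cW_A$ to those of two-term complexes of projective
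$\End(A)$-modules, see~\cite{FGL,IY}. For $Y,Y'\in\cW_A$, both
$\Ext^1(Y,Y')$ and $\Hom(\sigma_Y,\sigma_{Y'}[1])$ are the cokernel of
$\Hom(A_0,Y')\to\Hom(A_1,Y')$.

Let $L_A$ be the set of $2$-clusters in $\cW_A$. The results of~\cite{AIR}
on two-term silting complexes now read as follows.
\begin{enumerate}
\item[(T1)] The relation $\Ext^1(U,V)=0$ is a partial order $U\le V$ on
$L_A$, with minimum $A$ and maximum $A[1]$. The map
$U\mapsto\fac\Hom(A,U)$ is an isomorphism $L_A\simeq\cT_{\End(A)}$.
\item[(T2)] A basic rigid $Y\in\cW_A$ is a summand of its Bongartz and
co-Bongartz completions $Y^-,Y^+\in L_A$. For $U\in L_A$,
\[
\Ext^1(Y,U)=0\iff Y^-\le U,\qquad \Ext^1(U,Y)=0\iff U\le Y^+ .
\]
If $Y'\in\cW_A$ is also basic rigid, then $Y^-\le (Y')^+$ if and only if
$\Ext^1(Y,Y')=0$.
\item[(T3)] A basic rigid object of $\cW_A$ with $n-1$ summands is a
summand of exactly two elements of $L_A$.
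\end{enumerate}

\begin{lemma}\label{l:parity}
Let $V_0,V_1,V_2$ be a triple and let $A$ be a $2$-cluster. The number of
$i$ with $\Ext^1(A,V_i)=0$ is $0$ or $2$, and so is the number of $i$
with $\Ext^1(V_i,A)=0$.
\end{lemma}
\begin{proof}
Let $W$ be the common summand of the triple. The first number is $0$ if
$W\notin\cW_A$, and is $2$ otherwise by (T3). By~\eqref{e:CY}, the second
claim is the first one for the triple $V_0[1],V_1[1],V_2[1]$.
\end{proof}

From now on we write $\cW=\cW_H$ and $L=L_H=\cT_Q$. The indecomposables
of $\cW$ are the modules and the shifted projectives $P[1]$. Therefore
\begin{equation}\label{e:cover}
X\in\cW\quad\text{or}\quad X[-1]\in\cW
\qquad\text{for every indecomposable }X\in\cC.
\end{equation}

\begin{lemma}\label{l:interval}
If $Y$ is rigid, then $Z(Y)$ is a non-empty interval of $L$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is basic. By~\eqref{e:cover}, we can write
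$Y=Y_0\oplus Y_1[1]$ with $Y_0,Y_1\in\cW$. Since
$\Ext^1(U,Y_1[1])\simeq D\Ext^1(Y_1,U)$, we get $Z(Y)=[Y_1^-,Y_0^+]$
from (T2). This is non-empty because
$\Ext^1(Y_1,Y_0)=\Ext^2(Y_1[1],Y_0)=0$.
\end{proof}

\begin{prop}\label{p:triangle}
The members of a triple can be numbered so that there is an exact
sequence
\[
0\to N_{V_0}\to N_{V_1}\to N_{V_2}\to0 .
\]
The three maps of the associated triangle are non-zero. The cone of any
non-zero morphism between shifts of two different terms is a shift of
the third term.
\end{prop}
\begin{proof}
Let $W$ be the common summand and write $Z(W)=[z^-,z^+]$. This interval
contains the three intervals $Z(V_i)$, and by (T3) each of its elements
lies in exactly two of them. So one of them, say $Z(V_1)$, contains both
$z^-$ and $z^+$, and hence equals $Z(W)$. The other two partition $Z(W)$
and are non-empty. We can therefore write $Z(V_0)=[z^-,a]$ and
$Z(V_2)=[b,z^+]$, which gives the exact sequence.

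Extension by zero from a lower set is an exact left adjoint of
restriction, and from an upper set it is an exact right adjoint. In both
cases it is fully faithful on derived categories. So we may compute
morphisms over the poset $Z(W)$. There $N_{V_0}=P_a$,
$N_{V_1}=P_{z^+}=I_{z^-}$ and $N_{V_2}=I_b$. Evaluating at these points,
we find that $\Hb(N_{V_0},N_{V_1})$ and $\Hb(N_{V_1},N_{V_2})$ are one
dimensional, whereas
\[
\Hb(N_{V_1},N_{V_0})=\Hb(N_{V_2},N_{V_1})=\Hb(N_{V_0},N_{V_2})=0 .
\]
The exact sequence then shows that $\Hb(N_{V_2},N_{V_0})$ is spanned by
the connecting morphism, which is non-zero. Thus every morphism as in
the statement is a non-zero multiple of a shift of a map of the
triangle.
\end{proof}

\section{The Serre functor and the morphism spaces}\label{s:serre}

Call a set of $2$-clusters \emph{closed} if it contains the third member
of a triple whenever it contains the other two. For a basic rigid
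$R\in\cW$, let $\cV^R$ be the set of $2$-clusters having $R$ as a
summand, and put $L^R=L\cap\cV^R$. In particular, $\cV^0$ is the set of
all $2$-clusters.

\begin{prop}\label{p:generate}
A closed set containing $L^R$ contains $\cV^R$.
\end{prop}
\begin{proof}
Let $\cG\supseteq L^R$ be closed. We use descending induction on the
number of summands of $R$, the case of $n$ summands being trivial. By
the induction hypothesis,
\begin{equation}\label{e:ind}
\text{$\cG$ contains every $V\in\cV^R$ with an indecomposable summand in
$\cW\setminus\add R$.}
\end{equation}

We use the reduction of Iyama and Yoshino~\cite[Section~4]{IY}. The
objects $X$ with $\Ext^1(R,X)=\Ext^2(R,X)=0$ form, modulo $\add R$, a
triangulated category whose cluster tilting objects correspond to the
elements of $\cV^R$. Its suspension $\sh1$ is given by triangles
\begin{equation}\label{e:IY}
X\to R'\to X\sh1\to X[1],\qquad R'\in\add R.
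\end{equation}
Applying $\sh1$ to the summands outside $\add R$ gives a permutation of
$\cV^R$, again denoted by $\sh1$. It takes triples contained in $\cV^R$
to triples.

Let $X$ be an indecomposable of the reduced category. If $X\notin\cW$,
then $X[-1]\in\cW$ by~\eqref{e:cover}, and $X\sh{-1}$ is an extension of
an object of $\add R$ by $X[-1]$. Thus
\begin{equation}\label{e:cover2}
X\in\cW\quad\text{or}\quad X\sh{-1}\in\cW .
\end{equation}
By~\eqref{e:ind} and~\eqref{e:cover2}, it remains to show that
$U\sh1\in\cG$ for all $U\in L^R$.

We start with the Bongartz completion $U=R^-$. Its construction gives a
triangle $H\to B\to R''\to H[1]$ with $B\in\add R^-$ and
$R''\in\add R$. By~\eqref{e:IY} we have $\Ext^1(B,U\sh1)=0$. As
$\Ext^2(R'',U\sh1)=0$, it follows that $\Ext^1(H,U\sh1)=0$. Hence
$U\sh1\in L^R\subseteq\cG$.

Next, let $U,U'\in L^R$ differ in one summand. Let $U''$ be the third
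member of their triple, and let $X$ be its summand not occurring in $U$
or $U'$. By (T3), $X\notin\cW$. So $X\sh1\in\cW$ by~\eqref{e:cover2},
and $U''\sh1\in\cG$ by~\eqref{e:ind}. Since $\cG$ is closed, it contains
$U\sh1$ if and only if it contains $U'\sh1$.

Finally, $L^R$ is connected under mutation. Indeed, by~\cite{Ja} this
interval is isomorphic to the poset of functorially finite torsion
classes of the category perpendicular to $R$, which is the module
category of an acyclic quiver. The Hasse diagram of that poset is the
exchange graph of a cluster category, and is connected
by~\cite[Proposition~3.5]{BMRRT}.
\end{proof}

The Nakayama functor $P_U\mapsto I_U$ extends to a fully faithful
triangle functor $\nu:\per L\to\cD(\Mod L)$, with natural isomorphisms
$D\Hom(E,F)\simeq\Hom(F,\nu E)$ for $E\in\per L$.

\begin{prop}\label{p:serre}
For every $2$-cluster $V$ we have $N_V\in\per L$ and
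$\nu N_V\approx N_{V[1]}$. The functor $\nu$ is a Serre functor of
$\per L$.
\end{prop}
\begin{proof}
Let $\cG$ be the set of $2$-clusters satisfying the first assertion. If
$V\in L$, then $N_V=P_V$ and $N_{V[1]}=I_V$ by~\eqref{e:CY}. So $\cG$
contains $L$.

Suppose that two members $V,V'$ of a triple lie in $\cG$, and let $V''$
be the third. By Proposition~\ref{p:triangle}, $N_{V''}$ is a shift of
the cone of a non-zero morphism $\varphi$ between shifts of $N_V$ and
$N_{V'}$. Hence $N_{V''}\in\per L$. The morphism $\nu\varphi$ is a
non-zero morphism between shifts of $N_{V[1]}$ and $N_{V'[1]}$. By the
same proposition for the shifted triple, its cone is a shift of
$N_{V''[1]}$. Therefore $\cG$ is closed, and Proposition~\ref{p:generate}
with $R=0$ proves the first assertion.

It follows that $\nu$ maps $\per L$ to itself and that its image
contains every $P_U\approx\nu N_{U[-1]}$. So it is an autoequivalence.
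\end{proof}

\begin{prop}\label{p:vanish}
If $U,V$ are $2$-clusters with $\Ext^1(U,V)\neq0$, then
$\Hb(N_U,N_V)=0$.
\end{prop}
\begin{proof}
Choose an indecomposable summand $X$ of $U$ with $\Ext^1(X,V)\ne0$. By
Proposition~\ref{p:serre} we may replace $(U,V)$ by $(U[-1],V[-1])$, so
by~\eqref{e:cover} we may assume that $X\in\cW$. The set of $2$-clusters
$U'$ with $\Hb(N_{U'},N_V)=0$ is closed by Proposition~\ref{p:triangle}.
It contains $L^X$, since for $U'\in L^X$ we have
$\Hb(P_{U'},N_V)=N_V(U')=0$. By Proposition~\ref{p:generate}, it
contains $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Only (b) remains. Fix $V$, and let $\cG$ be the set of $U$ for which (b)
holds. It contains $L$, because $\Hb(P_U,N_V)=N_V(U)$. It also contains
every $U$ with $\Ext^1(U,V)\ne0$, by Proposition~\ref{p:vanish}.

Suppose that $\Ext^1(U,V)=0$ and that the two other members of a triple
containing $U$ lie in $\cG$. By Lemma~\ref{l:parity}, the functor
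$\Hb(-,N_V)$ takes one of their modules to zero and the other to a one
dimensional space. By Proposition~\ref{p:triangle}, $U\in\cG$. So $\cG$
is closed, and Proposition~\ref{p:generate} completes the proof.
\end{proof}

\begin{cor}
If $Q$ is connected and not Dynkin, then $\per\cT_Q$ has a Serre functor
but is not fractionally Calabi--Yau.
\end{cor}
\begin{proof}
If $N_U\approx N_V$, then $U\oplus V$ is rigid by (b), so $U=V$. If
$\nu^r$ were a shift for some $r>0$, we would get $H[r]\simeq H$ in
$\cC$, hence $\tau^rH\simeq H[2r]\simeq H$. This is impossible outside
Dynkin type.
\end{proof}

\section{The effect of a tilting module}\label{s:tilt}

Let $A$ be a basic tilting $H$-module and let $\Lambda=\End_H(A)$. Then
$A\in L$. As $H$ is hereditary, the definition of the orbit category
gives $\End_\cC(A)=\Lambda$, so that $L_A\simeq\cT_\Lambda$. It also gives
\begin{equation}\label{e:ext2}
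\Hom_\cC(A,A[-1])=\Hom_{\cD^b(\md H)}(A,\tau^{-1}A[1])
\simeq\Ext^2_\Lambda(D\Lambda,\Lambda).
\end{equation}
Since $\Lambda$ has global dimension at most $2$, this space vanishes if
and only if $\Lambda$ is hereditary.

For $Y\in\cC$, let $h^iY$ be the $H$-module $\Hom(H,Y[i])$. For $U\in L$,
let $(\mathsf t_U,\mathsf f_U)$ be the torsion pair with
$\mathsf t_U=\fac h^0U$. Apply $\Hom(-,Y)$ to a triangle
$H_1\to H_0\to U\to H_1[1]$ as in~\eqref{e:pres}. We see that
$\Ext^1(U,Y)=0$ exactly when the map
$\Hom(H_0,Y[i])\to\Hom(H_1,Y[i])$ is surjective for $i=0$ and injective
for $i=1$. As $\sigma_U$ is silting, this says that
\begin{equation}\label{e:crit}
U\in Z(Y)\iff h^0Y\in\mathsf t_U\ \text{ and }\ h^1Y\in\mathsf f_U .
\end{equation}

\begin{lemma}\label{l:mono}
Let $B\le C$ in $L_A$. Then $h^0C$ is a quotient of a sum of copies of
$h^0B$, and $h^1B$ is a submodule of a sum of copies of $h^1C$.
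\end{lemma}
\begin{proof}
We have $\Ext^1(B,C)=0$, and also $\Ext^1(C[-1],B)=0$ by~\eqref{e:CY}.
So~\eqref{e:pres} provides triangles
\[
B''\to B'\to C\to B''[1],\qquad C'[-1]\to B\to C''\to C'
\]
with $B',B''\in\add B$ and $C',C''\in\add C$. They give exact sequences
\[
h^0B'\to h^0C\to h^1B'',\qquad h^0C'\to h^1B\to h^1C''.
\]
Since $A\in Z(B)\cap Z(C)$, we have $h^0C\in\mathsf t_A$ and
$h^1B\in\mathsf f_A$ by~\eqref{e:crit}. Hence $\Hom(h^0C,h^1B)=0$, and
both claims follow.
\end{proof}

\begin{prop}\label{p:functor}
There is a fully faithful triangle functor $\Psi:\per L_A\to\per L$ with
$\Psi P_B=N_B$ for all $B\in L_A$.
\end{prop}
\begin{proof}
Let $B\le C$ in $L_A$. By Lemma~\ref{l:mono} and~\eqref{e:crit}, the set
$Z(B)\cap Z(C)$ is an upper set of $Z(B)$ and a lower set of $Z(C)$. So
there is a morphism $N_B\to N_C$ equal to the identity on this set and
to zero elsewhere. It is non-zero at $A$. For $B\le C\le E$, the same
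two statements give $Z(B)\cap Z(E)\subseteq Z(C)$, so these morphisms
are compatible with composition.

We thus have a functor $L_A\to\Mod L$. Applied termwise to bounded
complexes of finite sums of the $P_B$, it defines $\Psi$. By
Theorem~\ref{t:main}(b), the space $\Hb(N_B,N_C)$ is spanned by the above
morphism if $B\le C$, and is zero otherwise. So $\Psi$ is fully faithful
on the generators and their shifts, hence everywhere.
\end{proof}

\begin{prop}\label{p:equiv}
If $\Lambda$ is hereditary, then $\Psi$ is an equivalence. Conversely,
$\Lambda$ is hereditary if $\Psi$ is an equivalence, or if $L$ is finite
and $|L_A|=|L|$.
\end{prop}
\begin{proof}
If $\Lambda$ is hereditary, then $\cC$ is also its $2$-cluster category,
so Proposition~\ref{p:generate} holds with $A$ in place of $H$. The set
of $V$ such that $N_V$ lies in the essential image of $\Psi$ is closed
and contains $L_A$. So it contains all $2$-clusters.

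For the converse, we work first in $\Mod L_A$. For a set $J$ of simple
$\Lambda$-modules, let $U_J\in L_A$ correspond to the class of modules
with composition factors in $J$. Then $U\le U_J$ if and only if the
torsion class of $U$ contains $J$. Every non-zero torsion class contains
a simple module. So the Koszul complex with terms
$\bigoplus_{|J|=i}P_{U_J}$ resolves the simple module $I_{A[1]}$ at the
maximum of $L_A$. Now $U_J=A$ only when $|J|=n$, whence
$\Hb(I_{A[1]},P_A)$ is one dimensional.

Both $\Psi I_{A[1]}$ and $\nu N_{A[1]}$ represent the functor
$D\Hom(N_{A[1]},-)$ on the image of $\Psi$. If $\Psi$ is an equivalence,
they are isomorphic. If $|L_A|=|L|$ is finite, the image of $\Psi$ spans
$K_0(\per L)\otimes\mathbb Q$, on which the Euler form is non-degenerate,
so they have the same class. In either case
$\Hb(\nu N_{A[1]},N_A)\ne0$. By Theorem~\ref{t:main} this means that
$\Ext^1(A[2],A)=0$, and~\eqref{e:ext2} shows that $\Lambda$ is
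hereditary.
\end{proof}

Propositions~\ref{p:functor} and~\ref{p:equiv} prove Theorem~\ref{t:tilt}.

\section{The effect of an APR tilt}\label{s:apr}

We recall flip-flops from~\cite{La1,La2}. An order preserving map
$f:X\to Y$ defines two orders on $X\sqcup Y$ extending those of $X$ and
$Y$. The additional relations of $\le_+$ are $x\le_+y$ for $f(x)\le y$,
and those of $\le_-$ are $y\le_-x$ for $y\le f(x)$. The two posets are
said to be related by a \emph{flip-flop}.

Ladkani's derived equivalence between them holds for the categories
$\per$, with no finiteness assumption. Indeed, in
$\per(X\sqcup Y,\le_+)$ the modules $P_y$ and $P_{f(x)}/P_x$ generate,
and the graded morphism spaces between them are those between the
projectives of $(X\sqcup Y,\le_-)$. Also, the inclusion of a full
subposet induces a fully faithful functor on $\per$, by $P_x\mapsto P_x$.

Fix a finite dimensional algebra $\Lambda$. For a basic silting complex
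$T$ over $\Lambda$, put
\[
\cU_T=\{M\in\cD^b(\md\Lambda) : \Hom(T,M[i])=0\text{ for }i>0\},
\]
and write $T\le T'$ if $\cU_T\supseteq\cU_{T'}$. We need the following
results of~\cite{KY,IJY}. The subcategory $\cU_T$ is the aisle of a
bounded $t$-structure with heart $\cH_T\simeq\md\End(T)$. The map
$U\mapsto\cU_U\cap\cH_T$ is an isomorphism
$[T,T[1]]\simeq\cT_{\End(T)}$. The summands of $T$ correspond to the
simple objects of $\cH_T$. If $T'$ is the left mutation of $T$ at the
simple object $S$, then
\[
\cU_{T'}=\cU_T\cap{}^\perp S,\qquad
\text{where }{}^\perp S=\{M:\Hom(M,S)=0\}.
\]
Moreover, $\cU_T$ is the extension closure of $\cU_{T'}$ and $S$, and
$S[1]$ is simple in $\cH_{T'}$.

\begin{prop}\label{p:flip}
Let $T'$ be the left mutation of $T$ at a simple projective object $S$
of $\cH_T$. Then $[T,T[1]]$ is related by a flip-flop to a full subposet
of $[T',T'[1]]$.
\end{prop}
\begin{proof}
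Let $X$ be the set of $U\in[T,T[1]]$ with $S\in\cU_U$, and let $Y$ be its
complement. Since $S$ is simple, a torsion class not containing $S$ lies
in ${}^\perp S$. So $Y=[T',T[1]]$, which is contained in $[T',T'[1]]$.

Let $U\in X$, and let $(\mathsf t,\mathsf f)$ be the corresponding torsion
pair in $\cH_T$. A subobject of $S$ in $\cH_U$ is a map $K\to S$ with
$K\in\mathsf t$ whose kernel in $\cH_T$ lies in $\mathsf f$. Such a map is
zero or a split epimorphism. In both cases its kernel also lies in
$\mathsf t$, and so vanishes. Thus $S$ is simple in $\cH_U$.

Let $f(U)$ be the left mutation of $U$ at $S$, and let $g(U)$ be the left
mutation of $f(U)$ at $S[1]$. Then
\[
\cU_{f(U)}=\cU_U\cap{}^\perp S,\qquad
\cU_{g(U)}=\cU_U\cap{}^\perp S\cap{}^\perp(S[1]).
\]
These formulas show that $f$ and $g$ preserve the order, that
$f(U)\in Y$, and that $g(U)\in[T',T'[1]]$. As $\cU_U$ is the extension
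closure of $\cU_{g(U)}$, $S$ and $S[1]$, the map $g$ is an order
embedding.

Let $V\in Y$. Then $\cU_V\subseteq{}^\perp S$ and $S[1]\in\cU_V$. The
first property shows that $V\not\le U$, and that $U\le V$ if and only if
$f(U)\le V$. Hence $[T,T[1]]=(X\sqcup Y,\le_+)$. The second shows that
$g(U)\not\le V$, and that $V\le g(U)$ if and only if $V\le f(U)$. Hence
the full subposet $g(X)\cup Y$ is isomorphic to $(X\sqcup Y,\le_-)$.
\end{proof}

The decomposition of $[T,T[1]]$ used here is that of
Goguet~\cite{Go}. An APR tilting module is the left mutation of
$\Lambda$ at a simple projective, so Theorem~\ref{t:apr} follows. Passing
to the opposite algebra, we obtain the same conclusion for the right
mutation at a simple injective object of $\cH_T$.

\begin{proof}[Proof of Theorem~\ref{t:class}]
Choose a basic tilting complex over $H$ whose endomorphism algebra is
Morita equivalent to $\Lambda$. We show that the two kinds of mutation
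just considered transform any silting complex $T$ into a shift of a
tilting module. The embedding then follows from Proposition~\ref{p:flip},
its dual and Theorem~\ref{t:tilt}.

After a shift, write $T=\bigoplus_{i=0}^sT_i[i]$ with $T_i\in\md H$ and
$T_0,T_s\ne0$. Assume that $s\ge1$. The summands of $T$ give a basis of
$K_0(\md H)$, and the Euler form is positive semi-definite with radical
of rank at most one. So one of the wide subcategories generated by $T_0$
and by $T_s$ has positive definite Euler form, and is representation
finite. By duality, assume that this holds for $T_0$. In the Dynkin case
it always does.

The endomorphism algebra of the rigid module $T_0$ is triangular. So
$T_0$ has an indecomposable summand $P$ such that $\Hom(T,P)$ is one
dimensional, that is, a simple projective module. Mutate $T$ at $P$. The
new summand is the cone of a map from $P$ to an object of
$\add(T_0\oplus T_1[1])$. Being indecomposable, it lies either in
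$(\md H)[1]$ or in the wide subcategory generated by $T_0$. The silting
complexes obtained by iterating this step are strictly increasing, so
the second case can occur only finitely many times in succession. In the
first case $T_0$ loses a summand. Eventually $T_0=0$, and $s$ has
decreased. This proves the claim.

Now let $Q$ be Dynkin. Only left mutations were used, and the size of
$[T,T[1]]$ never decreases along the way. Hence
$|\cT_\Lambda|\le|\cT_Q|$, with equality for hereditary $\Lambda$
by~\cite{La2}. Suppose that equality holds. By Proposition~\ref{p:equiv},
the last complex in our sequence is tilting with hereditary endomorphism
algebra. It suffices to show that this property passes from $T'$ to $T$
in Proposition~\ref{p:flip}, when $[T',T'[1]]=g(X)\cup Y$.

Put $S'=S[1]$, and let $S''\ne S'$ be a simple object of $\cH_{T'}$. The
torsion class $\add S''$ defines an element of $[T',T'[1]]$ outside $Y$,
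which is therefore of the form $g(U)$. Both $S''$ and $S'[1]$ are simple
in its heart, so $\Ext^1(S'',S')=0$. Thus $S'$ is injective in
$\cH_{T'}$, and $T$ is obtained from $T'$ by a BGP reflection.
\end{proof}

\section{Example}

Let $Q$ be of type $A_2$. The poset $\cT_Q$ is a pentagon, with maximal
chains $0<a<b<1$ and $0<c<1$. There are twelve $2$-clusters, and the
intervals $Z(V)$ are all the intervals except $[a,b]$. Up to shift, the
Serre functor permutes the modules $N_V$ in two cycles,
\[
[0,0]\to[0,1]\to[1,1]\to[0,a]\to[a,1]\to[c,c]\to[0,b]\to[b,1]\to[0,0]
\]
and
\[
[0,c]\to[c,1]\to[b,b]\to[a,a]\to[0,c].
\]
The partition $[0,1]=[0,b]\sqcup[c,1]$ is one of those given by
Proposition~\ref{p:triangle}.

Next let $Q$ be the linearly oriented quiver of type $A_3$. Let $A$ be
the sum of the simple projective, the simple injective and the
indecomposable projective-injective module. Then $\Lambda=\End(A)$ is
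$kQ$ modulo the square of its radical. The lattice $\cT_\Lambda$ has
$12$ elements, while the Tamari lattice $\cT_Q$ has $14$. This is
Goguet's example~\cite{Go} of an APR tilt that does not give a
flip-flop. By Theorem~\ref{t:tilt}, the twelve modules $N_B$ with
$B\in L_A$ form a strong exceptional collection over the Tamari lattice,
whose endomorphism algebra is the incidence algebra of $\cT_\Lambda$. The
two missing torsion classes are accounted for by a semi-orthogonal
complement with Grothendieck group of rank two.

\end{document}
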